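\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\Zee}{{\mathbb Z}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ssec}{\subsection*}

\newcommand{\statname}{}
\newtheorem*{statinner}{\statname}
\newenvironment{stat}[1]
  {\renewcommand{\statname}{#1}\begin{statinner}}{\end{statinner}}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Hahn polynomials and complex size matrices]{Hahn polynomials
and matrices of complex size: the norm as a boundary term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leites and Sergeev proved that the trace form on Feigin's Lie algebra
$\fgl(\lambda)$ is diagonalized by Chebyshev and Hahn polynomials, and
computed their norms. We give a short proof of this theorem which
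treats all $\lambda\in\Cee$ at once. Two values of each polynomial are
read off from a commutator. One of them gives the hypergeometric
formula by Newton interpolation, and the product of the two gives the
norm.
\end{abstract}

\maketitle

After an introduction, this note has three parts: a formula for the
trace (\S 2), the theorem on orthogonal polynomials (\S 3), and its
specialization to ordinary matrices (\S 4). The proofs use no result
of the papers cited.

\section*{\S 1. Introduction}

\ssec{1.0. Definitions}
Let $(a)_j=a(a+1)\dots(a+j-1)$; empty products are equal to $1$. The
{\it Hahn polynomials} are
$$
Q_p(z;\alpha,\beta,N)=
{}_3F_2\left(\begin{matrix}-p,\ p+\alpha+\beta+1,\ -z\\
\alpha+1,\ -N\end{matrix}\,\Big|\,1\right)
=\sum_{j=0}^p\frac{(-p)_j(p+\alpha+\beta+1)_j(-z)_j}
{(\alpha+1)_j(-N)_j\,j!}.
$$
For $\alpha=\beta=0$ they are the {\it Chebyshev polynomials} of a
discrete variable. For complex $N$ they are, up to a factor and an
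affine change of variable, the {\it continuous Hahn polynomials}, see
\cite{KS}, \cite{NSU}.

Let $X,H,Y$ be the basis of $\fsl(2)$ with $[X,Y]=H$, $[H,X]=2X$,
$[H,Y]=-2Y$. Fix any $\lambda\in\Cee$ and put
$$
\Omega=2YX+\tfrac12H^2+H,\qquad
\fA=U(\fsl(2))\big/\big(\Omega-\tfrac12(\lambda^2-1)\big).
$$
For $\lambda\notin\Zee\setminus\{0\}$, Feigin's algebra
$\fgl(\lambda)$ is $\fA$ with the commutator as bracket \cite{F}. For
$\lambda=\pm n$, where $n$ is a positive integer, the matrix algebra
$\fgl(n)$ is a quotient of $\fA$.

We write polynomials in $H$ in the variable
$$
z=\tfrac12(H+\lambda-1),
$$
and $f(a)$ always means the value of $f$ at $z=a$. Put
$\Delta f=f(z+1)-f(z)$ and $\nabla f=f(z)-f(z-1)$; these are
differences of step $2$ in $H$. Finally, put
$$
T_i=(z+i)(\lambda-z-i)=\tfrac14\big(\lambda^2-(H+2i-1)^2\big),
\qquad W_l=T_1\dots T_l.
$$

\ssec{1.1. The result and the idea of the proof}
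The main result of Leites and Sergeev
\cite[Theorems 8.1, 8.2, 9.1, 9.2]{LS} concerns the elements
$(\ad Y)^{k-l}(X^k)=X^lf_{kl}$. It says that the $f_{kl}$ are Hahn
polynomials, orthogonal for the trace form, and gives their difference
equation, Rodrigues formula and norms. All of this is contained in
Theorems 3.2 and 4.1 below.

The proof in \cite{LS} starts with $\fgl(n)$. It obtains orthogonality
from Schur's lemma and recognizes the polynomials from the classical
theory, by their weight. The norm is shown to be an odd polynomial in
$n$, its roots are located, and the remaining constant is computed in
$\fgl(k+1)$ by a binomial sum. Complex $\lambda$ is then reached by
Zariski density, and $\lambda=0$ by a limit.

Our model is the familiar computation for the Legendre polynomial $P$
of degree $k$. One has $(xP^2)'=P\cdot((2k+1)P+\text{lower terms})$,
so $(2k+1)\int_{-1}^1P^2dx$ is a boundary term. We define the trace
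directly by its boundary term. For $f=f_{k0}$ the same computation
then gives
$$
(2k+1)\,\frac{\tr f^2}{\tr 1}=f(0)\,f(-1).
$$
Now $\ad Y$ acts on polynomials by a formula with two terms, and at
suitable points one of the two vanishes. Hence $f(0)$ and $f(-1)$ are
products, namely $\prod i(\lambda-i)$ and $\prod i(\lambda+i)$. This
explains why the norm factors. The values at $0$ also supply the
coefficients of the Newton series of $f_{kl}$, and this series is the
required ${}_3F_2$. No sum has to be evaluated, and $\lambda$ stays
fixed throughout.

\ssec{1.2. Earlier work}
The closest arguments are in Sergeev's sequels to \cite{LS}. In
\cite[\S 4]{S2} he proves orthogonality for $\fgl(3)$ by moving an
adjoint operator across the form, where it becomes a difference
operator. Our proof of (3.2.5) is this argument. The verification of
the trace property in Lemma 2.2 is also known, see
\cite[Lemma 2.1]{LS}, \cite[Lemma 3.4]{S1} and \cite[\S 2]{EKRS}.
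Relations (3.1.1) and (3.1.2) are the classical shift relations, whose
use for the Rodrigues formula and the difference equation is standard,
cf.\ \cite{NSU}, \cite{Lo}. For Hahn polynomials as Clebsch--Gordan
coefficients, see \cite{K}.

There are other routes to the norms. They reduce by invariance to
$\tr(X^kY^k)$, which for $n\times n$ matrices can be found by counting
subsets, as in \cite[\S 2]{J}; one must then continue in $n$.
Alternatively, the trace can be written as a contour integral with the
continuous Hahn weight \cite[\S 3]{EKRS}, and the norms quoted from
the classical theory. On polynomials, the normalized trace is the
Bernoulli moment functional whose orthogonal polynomials were studied
by Touchard \cite{T} for $\lambda=0$ and by Carlitz \cite{C} in
general. The contribution of this note is to combine the definition
(2.2.1) with the two values (3.1.3). This removes the summation, the
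continuation in $n$, and the appeal to the classical theory.

\section*{\S 2. The trace as a boundary term}

\ssec{2.1. Commutators}
Since $T_0-T_1=H$, the defining relations of $\fA$ can be written as
$$
fX=Xf(z+1),\quad Yf=f(z+1)Y,\quad XY=T_0,\quad YX=T_1
\qquad(f\in\Cee[z]).\eqno{(2.1.1)}
$$
For $l\geq0$ they give $Y^lX^l=W_l$ and
\begin{align}
[X,X^lf]&=-X^{l+1}\Delta f,\tag{2.1.2}\\
[Y,fY^l]&=(\Delta f)\,Y^{l+1},\tag{2.1.3}\\
[Y,X^{l+1}f]&=X^l\big(T_{l+1}f-T_0f(z-1)\big).\tag{2.1.4}
\end{align}

By (2.1.1), the spaces $\fA_l=X^l\Cee[z]$ and $\fA_{-l}=\Cee[z]Y^l$,
where $l\geq 0$, span $\fA$. Their sum is direct, since $\ad H$ acts
on $\fA_{\pm l}$ as $\pm2l$. Moreover, each of $X^lf$ and $fY^l$
determines $f$. Indeed, the formulas $zv_m=mv_m$, $Xv_m=v_{m+1}$,
$Yv_m=m(\lambda-m)v_{m-1}$ define an $\fA$-module with basis
$v_0,v_1,\dots$, and if $f\neq0$, neither element kills $v_m$ for
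large $m$.

\ssec{2.2. The trace}
The map $G\mapsto\Delta((z-\lambda)G)$ preserves degrees, so it is a
linear bijection of $\Cee[z]$. We may therefore define a linear
functional $\tau$ on $\fA$ by
$$
\tau\big(\Delta((z-\lambda)G)\big)=G(0)\ \text{ for }G\in\Cee[z],
\qquad\tau(\fA_l)=0\ \text{ for }l\neq0.\eqno{(2.2.1)}
$$

\begin{stat}{Lemma}
The functional $\tau$ is the only one on $\fA$ such that $\tau(1)=1$
and $\tau(ab)=\tau(ba)$ for all $a,b$.
\end{stat}

\begin{proof}
Taking $G=1$ gives $\tau(1)=1$. By (2.1.1),
$$
[Y,Xf]=-[X,fY]=\Delta\big(T_0f(z-1)\big).\eqno{(2.2.2)}
$$
This is (2.2.1) with $G=-zf(z-1)$, and $G(0)=0$. So $\tau$ kills
$[X,\fA]$ and $[Y,\fA]$. As $X$ and $Y$ generate $\fA$ and
$[ab,c]=[a,bc]+[b,ca]$, it kills all commutators. Conversely, any
trace kills $\fA_l=[H,\fA_l]$ for $l\neq0$. It also kills the
polynomials (2.2.2), among which every positive degree occurs. So it
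is determined by its value at $1$.
\end{proof}

We normalize as in \cite{LS}: $\tr=\lambda\tau$ if $\lambda\neq0$, and
$\tr=\tau$ if $\lambda=0$.

\begin{Remark}
For $\lambda\neq0$, formula (2.2.1) says that
$\tr\Delta F=F(\lambda)-F(0)$. Thus $\tr$ is summation over
$z=0,1,\dots,\lambda-1$, with a complex number of terms. For
$\lambda=0$ it says that $\tr\Delta F=F'(0)$. Taking $F=e^{tH}$ one
recovers the generating functions $\sinh\lambda t/\sinh t$ and
$t/\sinh t$ of \cite{LS}.
\end{Remark}

\section*{\S 3. The polynomials for $\fgl(\lambda)$}

For $k\geq0$ and $|l|\leq k$, put
$e_{kl}=(\ad Y)^{k-l}(X^k)\in\fA_l$. For $0\leq l\leq k$, define
polynomials $f_{k,\pm l}$ by
$$
e_{kl}=X^lf_{kl},\qquad e_{k,-l}=f_{k,-l}Y^l.
$$
In particular, $f_{kk}=1$. On $\fA$ and on $\Cee[z]$, respectively,
consider the symmetric forms
$$
\langle a,b\rangle=\tr ab,\qquad
\langle f,g\rangle_l=\langle fY^l,X^lg\rangle=\tr(fgW_l).
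$$

\begin{stat}{3.1. Lemma}
For $0\leq l<k$ we have
\begin{align}
\Delta f_{kl}&=(l-k)(k+l+1)f_{k,l+1},\tag{3.1.1}\\
f_{kl}&=T_{l+1}f_{k,l+1}-T_0f_{k,l+1}(z-1),\tag{3.1.2}
\end{align}
and for $0\leq l\leq k$ we have
$$
f_{kl}(0)=\prod_{i=l+1}^ki(\lambda-i),\qquad
f_{kl}(-l-1)=\prod_{i=l+1}^ki(\lambda+i).\eqno{(3.1.3)}
$$
\end{stat}

\begin{proof}
Since $[X,e_{kk}]=0$ and $[X,e_{k,l-1}]=2l\,e_{kl}+[Y,[X,e_{kl}]]$,
descending induction gives the usual $\fsl(2)$ formula
$[X,e_{kl}]=(k-l)(k+l+1)e_{k,l+1}$. By (2.1.2), this is (3.1.1). By
(2.1.4), the equality $e_{kl}=[Y,e_{k,l+1}]$ is (3.1.2).

In (3.1.2), the factor $T_0$ vanishes at $z=0$, and $T_{l+1}$ vanishes
at $z=-l-1$. Hence
\begin{align*}
f_{kl}(0)&=(l+1)(\lambda-l-1)\,f_{k,l+1}(0),\\
f_{kl}(-l-1)&=(l+1)(\lambda+l+1)\,f_{k,l+1}(-l-2).
\end{align*}
Together with $f_{kk}=1$, this gives (3.1.3).
\end{proof}

\begin{stat}{3.2. Theorem}
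Let $\lambda\in\Cee$, and let $0\leq l\leq k$.

{\em i)} The polynomial $f_{kl}$ has degree $k-l$, and
$f_{k,-l}=(-1)^l\frac{(k+l)!}{(k-l)!}f_{kl}$. The elements
$e_{k,\pm l}$, for all $k$ and $l$, form a basis of $\fA$.

{\em ii)} The polynomial $f_{kl}$ is a multiple of the Hahn polynomial
$Q_{k-l}(z;l,l,\lambda-l-1)$:
$$
f_{kl}={}_3F_2\left(\begin{matrix}l-k,\ k+l+1,\ \frac12(1-\lambda-H)\\
l+1,\ l+1-\lambda\end{matrix}\,\Big|\,1\right)
\prod_{i=l+1}^ki(\lambda-i).\eqno{(3.2.1)}
$$
If $\lambda\in\{l+1,\dots,k\}$, the denominators are first to be
cancelled against the product.

{\em iii)} We have $f_{kl}=W_l^{-1}\nabla^{k-l}W_k$, and $f=f_{kl}$
satisfies
$$
T_0\nabla\Delta f-(l+1)(H+l)\Delta f+(k-l)(k+l+1)f=0.\eqno{(3.2.2)}
$$

{\em iv)} Put
$$
h_k=\tr(1)\,\frac{(k!)^2}{2k+1}(\lambda^2-1^2)\dots(\lambda^2-k^2).
$$
For $|m|\leq k$ and $|m'|\leq k'$ we have
$$
\langle e_{km},e_{k'm'}\rangle
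=(-1)^mh_k\,\delta_{kk'}\,\delta_{m+m',0}.\eqno{(3.2.3)}
$$
For fixed $l$, the $f_{kl}$ with $k\geq l$ form an orthogonal basis of
$\Cee[z]$, with
$$
\langle f_{kl},f_{k'l}\rangle_l
=\frac{(k-l)!}{(k+l)!}\,h_k\,\delta_{kk'}.\eqno{(3.2.4)}
$$
In particular, these forms are non-degenerate if
$\lambda\notin\Zee\setminus\{0\}$.

{\em v)} In the adjoint action, $\Omega$ multiplies $e_{k,\pm l}$ by
$2k(k+1)$. It is self-adjoint for $\langle\cdot,\cdot\rangle$ on
$\fA$, and for $\langle\cdot,\cdot\rangle_l$ on $\Cee[z]\simeq\fA_l$.
\end{stat}

\begin{proof}
i) Iterating (3.1.1), we get
$$
\Delta^jf_{kl}=(l-k)_j\,(k+l+1)_j\,f_{k,l+j}
\qquad(0\leq j\leq k-l).
$$
For $j=k-l$ this is a nonzero constant, so $\deg f_{kl}=k-l$. By
(2.1.3), $f_{k,-l}=\Delta^lf_{k0}=(-k)_l(k+1)_lf_{kl}$, as claimed.
For fixed $l$ each degree occurs exactly once, so we get bases of
$\Cee[z]$, of $\fA_l$ and of $\fA_{-l}$.

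ii) Newton's formula $f=\sum_j\binom zj(\Delta^jf)(0)$, the preceding
display and (3.1.3) give
$$
f_{kl}=\sum_{j=0}^{k-l}\binom zj(l-k)_j\,(k+l+1)_j
\prod_{i=l+j+1}^ki(\lambda-i).
$$
This is (3.2.1), because $\binom zj=(-1)^j(-z)_j/j!$ and
$$
\prod_{i=l+1}^{l+j}i(\lambda-i)=(-1)^j(l+1)_j(l+1-\lambda)_j.
$$

iii) Both claims are trivial for $l=k$; let $l<k$. Multiply (3.1.2) by
$W_l$. As $T_0W_l=W_{l+1}(z-1)$, we get
$W_lf_{kl}=\nabla(W_{l+1}f_{k,l+1})$, and iteration gives the first
claim. Substituting (3.1.1) into (3.1.2), we get
$$
(l-k)(k+l+1)f=T_{l+1}\Delta f-T_0(\Delta f-\nabla\Delta f).
$$
This is (3.2.2), since $T_{l+1}-T_0=-(l+1)(H+l)$.

iv) Let $f=f_{k0}$. The operator $\ad Y$ is skew for the trace form.
So, by (2.1.3),
$$
\tau(fg)=(-1)^k\tau\big(X^k(\Delta^kg)Y^k\big)=0
\qquad\text{if }\deg g<k.\eqno{(3.2.5)}
$$
Now take $G=f(z)f(z-1)$. Comparing leading coefficients, we see that
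\begin{align*}
\Delta((z-\lambda)G)
&=f\cdot\Big(f(z+1)+(z-\lambda)\big(f(z+1)-f(z-1)\big)\Big)\\
&=f\cdot\big((2k+1)f+g\big),\qquad\text{where }\deg g<k.
\end{align*}
Apply $\tau$. By (3.2.5), (2.2.1) and (3.1.3),
$$
(2k+1)\,\tau(f^2)=f(0)f(-1)=\prod_{i=1}^ki^2(\lambda^2-i^2).
$$
With (3.2.5), this proves
$\langle e_{k0},e_{k'0}\rangle=h_k\delta_{kk'}$.

The general case follows. The left side of (3.2.3) vanishes for
$m+m'\neq0$, because $\tr$ vanishes on $\fA_{m+m'}$. For
$0\leq l\leq k,k'$, moving $(\ad Y)^l$ across the form gives
$$
\langle f_{k,-l},f_{k'l}\rangle_l=\langle e_{k,-l},e_{k'l}\rangle
=(-1)^l\langle e_{k0},e_{k'0}\rangle=(-1)^lh_k\delta_{kk'}.
$$
This is the rest of (3.2.3) and, in view of i), it is also (3.2.4).

v) The action of $\Omega$ commutes with $\ad Y$ and multiplies $X^k$
by $\frac12(2k)^2+2k$. This gives the eigenvalues. For either form,
the eigenspaces span the space by i) and are mutually orthogonal by
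iv). Hence $\Omega$ is self-adjoint.
\end{proof}

\begin{Remark}
For $\lambda=0$ we have $h_k=(-1)^k(k!)^4/(2k+1)$, which is the second
case of the norm formula in \cite[Theorem 9.2]{LS}. In
\cite[Theorems 8.1 and 9.1]{LS}, relation (3.2.3) is printed without
the factor $(-1)^mh_k$, so it has to be read there up to
normalization.
\end{Remark}

\section*{\S 4. The polynomials for $\fgl(n)$}

Let $\lambda=n$ be a positive integer; negative integers give the same
$\fA$ and $\tau$. The principal embedding
$$
X\mapsto\sum_{i=1}^{n-1}i(n-i)E_{i,i+1},\quad
Y\mapsto\sum_{i=1}^{n-1}E_{i+1,i},\quad
H\mapsto\sum_{i=1}^n(n-2i+1)E_{ii}
$$
respects (2.1.1), so it defines a homomorphism $\pi$ from $\fA$ to the
algebra of $n\times n$ matrices. Here $\pi(z)=\sum(n-i)E_{ii}$.

\begin{stat}{4.1. Theorem}
The matrices $\pi(e_{km})$ with $|m|\leq k<n$ form a basis of
$\fgl(n)$. They satisfy $(3.2.3)$ and heading {\em v)} of Theorem
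$3.2$ for the matrix trace. For $0\leq l<n$, the polynomials $f_{kl}$
with $l\leq k<n$ form an orthogonal basis of the functions on the
nodes $z=n-i$, that is $H=n-2i+1$, where $l<i\leq n$. The scalar
product is
$$
\langle f,g\rangle_l=\sum_{i=l+1}^nf(n-i)\,g(n-i)\,W_l(n-i),
$$
and the norms are given by $(3.2.4)$.
\end{stat}

\begin{proof}
By Lemma 2.2, the matrix trace of $\pi(a)$ equals $n\tau(a)=\tr a$.
Since $T_i(n-i)=0$, the terms with $i\leq l$ drop out of $\tr(fgW_l)$,
which gives the sum above. Finally, $h_k\neq0$ for $k<n$. So the $n^2$
matrices, and likewise the $n-l$ functions, have an invertible Gram
matrix and are bases. The remaining claims follow from Theorem 3.2 by
applying $\pi$.
\end{proof}

The matrix $\pi(X^lf)$ determines exactly the values of $f$ at these
$n-l$ nodes. Since $\deg f_{kl}<n-l$, our $f_{kl}$ are the polynomials
that \cite[\S 8]{LS} defines inside $\fgl(n)$, and headings i)--iii)
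of Theorem 3.2 give their explicit form, Rodrigues formula and
difference equation.

\begin{thebibliography}{EKRS}

\bibitem[C]{C} Carlitz L., Bernoulli and Euler numbers and orthogonal
polynomials. Duke Math. J. 26 (1959), 1--15.

\bibitem[EKRS]{EKRS} Etingof P., Klyuev D., Rains E., Stryker D.,
Twisted traces and positive forms on quantized Kleinian singularities
of type A. SIGMA 17 (2021), 029; arXiv:2009.09437.

\bibitem[F]{F} Feigin B., The Lie algebras $\fgl(\lambda)$ and
cohomologies of Lie algebras of differential operators. Russian Math.
Surveys 43 (1988), no.~2, 169--170.

\bibitem[J]{J} Jia B., Hitchin's conjecture for $\fsl_n$ in odd prime
degree. arXiv:2609.12118.

\bibitem[KS]{KS} Koekoek R., Swarttouw R., The Askey scheme of
hypergeometric orthogonal polynomials and its $q$-analogue.
arXiv:math/9602214.

\bibitem[K]{K} Koornwinder T., Clebsch--Gordan coefficients for
$SU(2)$ and Hahn polynomials. Report ZW 160/81, Mathematisch Centrum,
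Amsterdam, 1981.

\bibitem[LS]{LS} Leites D., Sergeev A., Orthogonal polynomials of
discrete variable and Lie algebras of complex size matrices. Theor.
Math. Phys. 123 (2000), 582--609; arXiv:math/0509528.

\bibitem[Lo]{Lo} Lorente M., Raising and lowering operators,
factorization and differential/difference operators of hypergeometric
type. J. Phys. A 34 (2001), 569--588.

\bibitem[NSU]{NSU} Nikiforov A., Suslov S., Uvarov V., {\it Classical
orthogonal polynomials of a discrete variable}. Springer, Berlin,
1991.

\bibitem[S1]{S1} Sergeev A., Enveloping superalgebra
$U(\mathfrak{osp}(1|2))$ and orthogonal polynomials in discrete
indeterminate. J. Nonlinear Math. Phys. 8 (2001), no.~2;
arXiv:math/0104288.

\bibitem[S2]{S2} Sergeev A., Enveloping algebra $U(\fgl(3))$ and
orthogonal polynomials in several discrete indeterminates. In: {\it
Noncommutative structures in mathematics and physics}, Kluwer, 2001,
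113--124; arXiv:math/0202182.

\bibitem[T]{T} Touchard J., Nombres exponentiels et nombres de
Bernoulli. Canad. J. Math. 8 (1956), 305--320.

\end{thebibliography}

\end{document}
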